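\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\let\phi=\varphi
\def\Z{\mathbf Z}
\def\Sph{\mathbf S}
\def\Spc{\mathcal S}
\def\Sp{\mathcal S\mathrm p}
\def\h{\mathrm h}
\def\id{\mathrm{id}}
\def\vt{\mathrm v}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}

\title{Shape equivalences and split loop spaces}
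\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dydak and Segal asked whether a shape equivalence $X\to Y$ of compacta is always a strong shape equivalence, that is, whether it induces an equivalence $\Map(Y,K)\to\Map(X,K)$ for every CW complex $K$. We show that it does, with no restriction on dimension, if a suspension of $\Omega K$ splits into finite complexes in a controlled way, and more generally if $K$ is an iterated fibration of such spaces. This answers the question for inverse limits of polyhedra of this kind. We also prove a version for twisted generalized cohomology. The question for arbitrary $K$ is left open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the difference between shape and strong shape. A map $f\colon X\to Y$ of compact metric spaces is a \emph{shape equivalence} if, for every CW complex $K$, the map
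\[f^*\colon\Map(Y,K)\to\Map(X,K)\]
is bijective on $\pi_0$. It is a \emph{strong shape equivalence} if $f^*$ is always a weak equivalence. Whether the two notions coincide is an old problem of Dydak and Segal \cite{DS81,DS90}. It is the compact case of a question of Edwards and Hastings on towers of spaces \cite{EH}, and it is parallel to a question of Chapman and Siebenmann on weak proper homotopy equivalences \cite{CS}.

The answer is affirmative for pointed shape equivalences of finite-dimensional continua, by the Whitehead theorem in pro-homotopy \cite[\S5.5]{EH}, and it is elementary that $f^*$ is an equivalence when $K$ is a loop space. In general, the difficulty is that $f^*$ acts on $\pi_1$ like an injective endomorphism that is inner on every finitely generated subgroup. Such an endomorphism need not be surjective, as in the examples of Heller and of Freyd and Heller \cite{Heller,FH}. We rule this out for a class of targets $K$ defined by a condition on their loop spaces, and for arbitrary compacta $X$ and $Y$. \emph{We do not settle the problem for all $K$.} Remark~\ref{rem:open} describes what is missing.

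In \S\ref{sec:prelim}, we recall how a shape equivalence gives rise to a sequence of loops $\gamma_0,\gamma_1,\dots$ in $\Map(X,K)$, in which non-adjacent terms commute. The problem becomes that of showing that long iterated commutators of these loops are trivial. Families of commuting loops also underlie the theorem of Hastings and Heller on homotopy idempotents \cite{HH}, but we will use them differently, as our compacta may be infinite-dimensional.

In \S\ref{sec:stable}, we show that these commutators are stably trivial if $\Sigma^\infty_+\Omega K$ is a retract of a sum of finite spectra. The main observation is that, after multiplication by a cohomology class supported on one cell, all conjugates of a given loop lie in a single finite spectrum. The endomorphisms of a finite spectrum satisfy a polynomial identity, which we obtain by Regev's counting method \cite{Regev}, and this identity kills the commutators. As a consequence, shape equivalences preserve cohomology with coefficients in any local system of spectra on such a $K$ (Corollary~\ref{cor:twisted}).

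In \S\ref{sec:desusp}, we pass from stable triviality to triviality. For this we assume that a suspension of $\Omega K$ splits into finite complexes in which the ratio of dimension to connectivity is bounded.

In \S\ref{sec:main}, we prove the main result (Theorem~\ref{thm:main}): $f^*$ is an equivalence whenever $K$ is an iterated fibration of spaces with such a splitting. It follows that a shape equivalence is strong as soon as its source or its target is an inverse limit of polyhedra of this kind. The theorem applies, for instance, to every simply connected space whose Pontryagin ring is torsion-free and generated by spherical classes. This includes the complexes obtained from a wedge of spheres by attaching cells along maps that satisfy Anick's small cancellation condition \cite{Anick}.

We use the language of $\infty$-categories \cite{HTT} throughout.

\subsubsection*{Notation.}
\leavevmode

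\begin{tabular}[t]{ll}
$\Spc$, $\Spc_*$, $\Sp$ & $\infty$-categories of spaces, pointed spaces, spectra \\
$\h\Spc$ & homotopy category of spaces \\
$\Sph$, $\pi_k^s$ & sphere spectrum, $k$th stable stem \\
$\End(D)$ & endomorphism spectrum of a spectrum $D$ \\
$q_!$ & left adjoint to pullback of local systems along a map $q$ \\
$[a,b]$ & $aba^{-1}b^{-1}$, for $a$ and $b$ in a group \\
\end{tabular}

\section{Preliminaries on weak identities}
\label{sec:prelim}

A \emph{finite tower} is a pro-space $X\in\Pro(\Spc)$ given by a sequence $X_0\leftarrow X_1\leftarrow\dotsb$ of finite complexes. Thus $\Map(X,K)=\colim_n\Map(X_n,K)$ for $K\in\Spc$. Every compactum is the limit of an inverse sequence of compact polyhedra, and its shape, in the sense of \cite[\S7.1.6]{HTT}, is the corresponding finite tower \cite[\S2]{Hoyois}. We call a morphism of finite towers a \emph{shape equivalence} if it becomes invertible in $\Pro(\h\Spc)$, and a \emph{strong shape equivalence} if it is invertible in $\Pro(\Spc)$. For maps of compacta, these are the notions of the introduction. A \emph{weak identity} is a morphism $u\colon X\to X$ that becomes the identity in $\Pro(\h\Spc)$.

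The following lemma is due to Edwards and Hastings \cite[\S5.2]{EH}.

\begin{lemma}\label{lem:EH}
Let $f\colon X\to Y$ be a shape equivalence of finite towers. Then there is an equivalence $e\colon Y\to X$ in $\Pro(\Spc)$ such that $ef$ is a weak identity.
\end{lemma}

\begin{proof}
By Morita's lemma \cite[II \S2.2]{MS}, we can reindex so that $f$ and its inverse in $\Pro(\h\Spc)$ are given by maps $f_n\colon X_n\to Y_n$ and $g_n\colon Y_{n+1}\to X_n$, with $g_nf_{n+1}$ and $f_ng_n$ homotopic to the bonding maps. These form a tower $Y_0\leftarrow X_0\leftarrow Y_1\leftarrow X_1\leftarrow\dotsb$. A tower is determined up to equivalence by the homotopy classes of its consecutive maps, so this one has cofinal subtowers equivalent to $Y$ and to $X$. The resulting equivalence $Y\simeq X$ is given by $(g_n)$ in $\Pro(\h\Spc)$.
\end{proof}

Let $X$ be a finite tower and let $\mathcal C$ be one of $\Spc$, $\Spc_*$, $\Sp$. A \emph{local system} on $X$ is an object of $\Fun(X,\mathcal C)=\colim_n\Fun(X_n,\mathcal C)$. We omit pullbacks to $X_n$ and to $X$ from the notation. The sections of a local system $E$ are
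\[\Gamma(X,E)=\colim_n\Gamma(X_n,E).\]
We say that a class in $\pi_*\Gamma(X,E)$ is \emph{defined on $X_n$} if it comes from $\pi_*\Gamma(X_n,E)$. Since $X_n$ is finite, $\Gamma(X_n,-)$ preserves filtered colimits.

Let $G_n$ be the fundamental group of $\Map(X,X_n)$ at the projection $p_n\colon X\to X_n$. If $E$ is a local system on $X_n$, then $G_n$ acts by monodromy on its pullback to $X$. This action is natural in $E$, it is compatible with the maps $G_{n+1}\to G_n$, it is diagonal on tensor products, and it is trivial if $E$ is constant. By naturality, we have:
\begin{equation}\label{eqn:fixed}
\text{$G_n$ fixes every class in $\pi_*\Gamma(X,E)$ that is defined on $X_n$.}
\end{equation}

\begin{lemma}\label{lem:loops}
Let $u$ be a weak identity of $X$ and let $\phi\colon X\to K$ be a map to a space. After passing to a subtower, $\phi$ factors through $X_0$ and there are elements $\gamma_n\in G_n$, represented by loops in $\Map(X_{n+2},X_n)$, with the following property. For every local system $E$ on $X_0$, there is an equivalence $u^*E\simeq E$ under which
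\[u^*m=\gamma_0^{-1}\gamma_1^{-1}\dotsm\gamma_{n-1}^{-1}m\]
for all $m\in\pi_*\Gamma(X,E)$ defined on $X_n$.
\end{lemma}

\begin{proof}
Choose homotopies $\alpha_n\colon p_n\simeq p_nu$. The composite of $\alpha_{n+1}$ with the bonding map differs from $\alpha_n$ by a loop, and we define $\gamma_n$ by $\alpha_n^{-1}\alpha_{n+1}=\gamma_n^{-1}$. Passing to a subtower has the effect of multiplying consecutive loops. Each loop is defined at a finite stage, so we can choose the subtower inductively in such a way that $\gamma_n$ is defined on $X_{n+2}$. If $m$ is defined on $X_n$, then $u^*m=\alpha_n(m)$. Identifying $u^*E$ with $E$ by means of $\alpha_0$, we get the stated formula.
\end{proof}

From now on we fix $X$, $u$, $\phi$, and the loops $\gamma_n$ as in Lemma~\ref{lem:loops}. Let $L$ be the local system of groups $y\mapsto\Omega(K,y)$ on $K$, and let
\[G=\pi_1(\Map(X,K),\phi)=\pi_0\Gamma(X,L).\]
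If $E$ is pulled back from $K$, the action of $G_n$ on $E$ factors through $G$ and is induced by the fiberwise action of $L$ on $E$. For $E=L$, it is conjugation. We keep the notation $\gamma_n$ for the image of $\gamma_n$ in $G$. This class is defined on $X_{n+2}$, so \eqref{eqn:fixed} gives
\[\gamma_l\gamma_n=\gamma_n\gamma_l\quad\text{in $G$, for $l\geq n+2$.}\]
Define $b_{n,j}\in G$ for $n\leq j$, and $c_{n,j}\in G$ and $w_{n,j}\in\Z[G]$ for $n<j$, by
\[b_{n,j}=(\gamma_j\dotsm\gamma_{n+1})\,\gamma_n\,(\gamma_j\dotsm\gamma_{n+1})^{-1},\qquad c_{n,j}=b_{n,j}b_{n,j-1}^{-1},\qquad w_{n,j}=b_{n,j}-b_{n,j-1}.\]

An element $m$ of a $G$-set is \emph{of level $n$} if it is fixed by $\gamma_l$ for all $l\geq n+2$. Its \emph{chain} is then the sequence $m_j=\gamma_j\dotsm\gamma_{n+1}m$, for $j\geq n$. For example, $\gamma_n$ is of level $n$ for the conjugation action, and its chain is $(b_{n,j})_j$.

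\begin{lemma}\label{lem:chain}
Let $m$ be an element of level $n$ in a $G$-set $M$.
\begin{enumerate}
\item $m_j$ is of level $j$.
\item If $n+2\leq i\leq j$, then $b_{i,j}m_{i-1}=m_j$ and $b_{i,j}m_{i-2}=m_{i-2}$.
\item If $m_j=m_{j-1}$, then $m_l=m_j$ for all $l\geq j$.
\item Suppose that $M$ is a $G$-module and let $e_l=\gamma_l-1$. Then $e_j\dotsm e_{n+1}m=m_j-m_{j-1}$, and the product of $e_{n+1},\dots,e_j$ in any other order annihilates $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $l\geq j+2$, then $\gamma_l$ fixes $m$ and commutes with $\gamma_{n+1},\dots,\gamma_j$.

(2) By (1), $\gamma_j\dotsm\gamma_{i+1}$ fixes $m_{i-1}$ and $m_{i-2}$, and $\gamma_i$ fixes $m_{i-2}$.

(3) We have $m_{j+1}=\gamma_{j+1}m_{j-1}=m_{j-1}$, and we conclude by induction.

(4) The formula follows by induction from (1). In any other order, one first applies $e_{n+1},\dots,e_i$ for some $i\geq n$, and then some $e_l$ with $l\geq i+2$. The latter annihilates both $m$ and $m_i-m_{i-1}$.
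\end{proof}

Write $*$ for the conjugation action and for its bilinear extension to $\Z[G]$. Applying Lemma~\ref{lem:chain} (2) to $m=\gamma_n$, we obtain, for $n+2\leq i<j$,
\begin{align}
w_{n,j}&=w_{i,j}*w_{n,i-1},\label{eqn:w}\\
c_{n,j}&=(b_{i,j}*c_{n,i-1})(b_{i,j-1}*c_{n,i-1})^{-1}=[c_{i,j},\,b_{i,j-1}*c_{n,i-1}].\label{eqn:c}
\end{align}

\begin{proposition}\label{prop:criterion}
Let $E$ be a local system on $K$. Suppose that for every $i$ there exists $j>i$ such that $b_{i,j}$ and $b_{i,j-1}$ act in the same way on $\pi_*\Gamma(X,E)$. Then every chain in $\pi_*\Gamma(X,E)$ is eventually constant, and $u^*$ is bijective on $\pi_*\Gamma(X,E)$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:chain} (2) and (3). The injectivity of $u^*$ is clear from Lemma~\ref{lem:loops}. If $m$ is defined on $X_n$, then $\gamma_n\dotsm\gamma_0m$ is of level $n$. Hence $\gamma_j\dotsm\gamma_0m$ has a constant value $m'$ for large $j$, and $u^*m'=m$ by Lemma~\ref{lem:loops}.
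\end{proof}

\begin{definition}
The map $\phi\colon X_0\to K$ is \emph{tame} if for every $n$ there exists $j>n$ such that $c_{n,j}=1$.
\end{definition}

By Proposition~\ref{prop:criterion} with $E=L$, if $\phi$ is tame, then $u^*\colon\Map(X,K)\to\Map(X,K)$ induces isomorphisms on all homotopy groups based at $\phi$.

\section{Stable triviality}
\label{sec:stable}

A spectrum is called \emph{pure-projective} if it is a retract of a sum of finite spectra. We begin with the polynomial identity. The argument is the one by which Regev deduces identities from exponential bounds on codimensions \cite{Regev}.

\begin{lemma}\label{lem:PI}
Let $D$ be a finite spectrum. There exist $N\geq 1$ and integers $a_\sigma$, for $\sigma\in\Sigma_N$, with $a_{\id}=1$, such that
\[\sum_{\sigma}a_\sigma\, t_{\sigma(1)}\dotsm t_{\sigma(N)}=0\]
for every space $F$ and all elements $t_1,\dots,t_N$ of the ring $[\Sigma^\infty_+F,\End(D)]$.
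\end{lemma}

\begin{proof}
Suppose that $D$ has $r$ cells, whose dimensions lie in an interval of length $d$. The group
\[Q_N=[\End(D)^{\otimes N},\End(D)]\]
is $\pi_0$ of a spectrum with $r^{2N+2}$ cells, all of dimension $\geq-d(N+1)$. There is a constant $C$ such that $\pi_k^s$ is generated by at most $C^{k+1}$ elements \cite{BH}. The number of generators of $Q_N$ is therefore at most exponential in $N$, and we can choose $N$ such that every subgroup of $Q_N$ is generated by fewer than $N!$ elements.

Consider the homomorphism $\Z[\Sigma_N]\to Q_N$ that sends $\sigma$ to the multiplication in the order $\sigma$, and let $R$ be its kernel. By the choice of $N$, there is no prime $p$ such that $R\subset p\Z[\Sigma_N]$. Moreover, $R$ is stable under permutation of the variables, which acts transitively on the basis $\Sigma_N$. Hence the coefficients of $\id$ in the elements of $R$ generate the unit ideal, and some $\sum a_\sigma\sigma\in R$ has $a_{\id}=1$. It remains to compose this relation with
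\[\Sigma^\infty_+F\xrightarrow{\Delta}(\Sigma^\infty_+F)^{\otimes N}\xrightarrow{t_1\otimes\dotsb\otimes t_N}\End(D)^{\otimes N}.\qedhere\]
\end{proof}

For a point $x\colon *\to X_0$, let $A_x=x_!\Sph$. The fiber of this local system at $y$ is the suspension spectrum of the space of paths from $x$ to $y$. If $M$ is a local system of spectra on $X_0$ with fiber $M_x$ at $x$, the projection formula is an equivalence
\begin{equation}\label{eqn:frame}
A_x\otimes M\simeq A_x\otimes M_x
\end{equation}
of local systems on $X_0$. The following proposition is the key step.

\begin{proposition}\label{prop:key}
Let $M$ be a local system of spectra on $K$ with pure-projective fibers, and let $m\in\pi_0\Gamma(X,M)$ be of level $n$. Let $x\in X_0$, let $E$ be a local system of spectra on $X_n$, and let $\eta\in\pi_*\Gamma(X,A_x\otimes E)$ be defined on $X_n$. Then there exists $j>n$ such that
\[\eta\otimes(m_j-m_{j-1})=0\quad\text{in }\pi_*\Gamma(X,A_x\otimes E\otimes M).\]
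\end{proposition}

\begin{proof}
For a spectrum $V$, let $\mathcal N(V)=\pi_*\Gamma(X,A_x\otimes E\otimes V)$. The functor $\mathcal N$ preserves filtered colimits, and $G_n$ acts on $\mathcal N(V)$ naturally in $V$. Using~\eqref{eqn:frame}, define
\[\theta\colon\pi_0\Gamma(X,M)\to\mathcal N(M_x),\quad m'\mapsto\eta\otimes m'.\]
Since $G_n$ fixes $\eta$ by~\eqref{eqn:fixed}, the map $\theta$ is $G_n$-equivariant. Let $O$ be the $G_n$-submodule generated by $m$. The class $\theta(m)$ comes from $\mathcal N(V)$ for some finite spectrum $V$ mapping to $M_x$. By equivariance, so does every element of $\theta(O)$.

Write $M_x$ as a retract of a sum of finite spectra. Then $V$ maps to a finite subsum $D$, and we obtain maps $\pi\colon M_x\to D$ and $\iota\colon D\to M_x$ such that $\iota\pi$ restricts to the given map on $V$. Thus
\begin{equation}\label{eqn:support}
\iota\pi\theta(m')=\theta(m')\quad\text{for all $m'\in O$.}
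\end{equation}

We now describe the action of the loops on $\theta(O)$ in a second way. Let $N$ and $a_\sigma$ be given by Lemma~\ref{lem:PI} for $D$, let $j=n+N$, and let $q\colon F\to X_{j+2}$ be the base change of $x\colon *\to X_0$. On $X_{j+2}$, we have $A_x\otimes V\simeq q_!V$ for every spectrum $V$. A morphism $V\to V'$ of constant local systems on $F$ therefore induces a map $\mathcal N(V)\to\mathcal N(V')$, additively and compatibly with composition. For $n<l\leq j$, the loop $\gamma_l$ defines an automorphism of $M$ on $X_{j+2}$. Its pullback to $F$ is an automorphism $\rho_l$ of the constant local system $M_x$, and $q_!\rho_l$ corresponds to $\id\otimes\gamma_l$ under~\eqref{eqn:frame}. Hence $\rho_l\theta(m')=\theta(\gamma_lm')$. Set
\[t_l=\pi(\rho_l-1)\iota\in[\Sigma^\infty_+F,\End(D)].\]
By~\eqref{eqn:support}, we have $t_l\pi\theta(m')=\pi\theta(e_lm')$ for all $m'\in O$.

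Apply the identity of Lemma~\ref{lem:PI} to $t_j,t_{j-1},\dots,t_{n+1}$, in this order, and evaluate it on $\pi\theta(m)$. By Lemma~\ref{lem:chain} (4), only the term with $\sigma=\id$ survives, and we get $\pi\theta(m_j-m_{j-1})=0$. We conclude by~\eqref{eqn:support}.
\end{proof}

In order to argue by induction along fibrations, we work relative to a map $K\to K'$. Let $L^\vt$ be the local system of groups on $K$ whose fiber at $y$ is the loop space at $y$ of the fiber of $K\to K'$, and let $G^\vt=\pi_0\Gamma(X,L^\vt)$. The group $G$ acts on $G^\vt$ by automorphisms, the map $G^\vt\to G$ is equivariant, and its image is the kernel of $G\to\pi_1\Map(X,K')$. If $K'$ is a point, then $L^\vt=L$ and $X_0\to K'$ is tame.

\begin{lemma}\label{lem:lift}
Suppose that $X_0\to K'$ is tame. For every $n$, there exist arbitrarily large $i>n$ and $v\in G^\vt$ of level $i$ such that, for all $j\geq i$, the image of $v_j$ in $G$ is $b_{n,j}b_{n,i-1}^{-1}$.
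\end{lemma}

\begin{proof}
Some $c_{n,k}$ lifts to an element $v^{(k)}\in G^\vt$. Choose any $i\geq k$ such that $v^{(k)}$ is defined on $X_i$, and set
\[v^{(l)}=(\gamma_lv^{(l-1)})(v^{(l-1)})^{-1}\quad\text{for }k<l\leq i.\]
Since $\gamma_l*c_{n,l-1}=b_{n,l}b_{n,l-2}^{-1}$, the element $v^{(l)}$ lifts $c_{n,l}$. For $l'\geq i+2$, the loop $\gamma_{l'}$ fixes $v^{(k)}$ and commutes with $\gamma_{k+1},\dots,\gamma_i$. Hence $v=v^{(i)}$ is of level $i$. The image of $v_j$ is $(\gamma_j\dotsm\gamma_{i+1})*c_{n,i}=b_{n,j}b_{n,i-1}^{-1}$.
\end{proof}

Let $\Lambda=\Sigma^\infty_+L$. We regard elements of $\Z[G]$ as classes in $\pi_0\Gamma(X,\Lambda)$, and similarly for $\Z[G^\vt]$ and $\Sigma^\infty_+L^\vt$.

\begin{theorem}\label{thm:stable}
Suppose that $X_0\to K'$ is tame and that the fibers of $\Sigma^\infty_+L^\vt$ are pure-projective. Then for every $n$ there exists $j>n$ such that $w_{n,j}=0$ in $\pi_0\Gamma(X,\Lambda)$. In particular, the hypothesis of Proposition~\ref{prop:criterion} holds for every local system of spectra on $K$.
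\end{theorem}

\begin{proof}
Call a local system of spectra $P$ on $X_0$ \emph{negligible} if, for every local system of spectra $E$ on $X$, every $\eta\in\pi_*\Gamma(X,P\otimes E)$, and every $n$, there exists $j>n$ such that $\eta\otimes w_{n,j}=0$. It suffices to show that $\Sph$ is negligible. The cells of $X_0$ give a finite filtration of $\Sph$ whose quotients are shifts of the local systems $A_x$. We therefore have to show that $A_x$ is negligible and that negligible local systems are closed under extensions.

Let $\eta\in\pi_*\Gamma(X,A_x\otimes E)$ and $n$ be given. Choose $i$ and $v$ as in Lemma~\ref{lem:lift}, with $i$ so large that $E$ and $\eta$ are defined on $X_i$. By Proposition~\ref{prop:key} with $M=\Sigma^\infty_+L^\vt$, we have $\eta\otimes(v_j-v_{j-1})=0$ for some $j>i$. Applying the map $L^\vt\to L$, followed by right multiplication by $b_{n,i-1}$, we get $\eta\otimes w_{n,j}=0$. Thus $A_x$ is negligible.

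Let $P'\to P\to P''$ be a cofiber sequence with $P'$ and $P''$ negligible, and let $\eta\in\pi_*\Gamma(X,P\otimes E)$. For some $k>n$, the class $\eta\otimes w_{n,k}$ vanishes in $P''\otimes E\otimes\Lambda$, so it lifts to a class $\eta'\in\pi_*\Gamma(X,P'\otimes E\otimes\Lambda)$. For some $j>k+1$, we have $\eta'\otimes w_{k+1,j}=0$, and hence $\eta\otimes w_{n,k}\otimes w_{k+1,j}=0$. Applying the conjugation map $\Lambda\otimes\Lambda\to\Lambda$ and~\eqref{eqn:w}, we get $\eta\otimes w_{n,j}=0$.

The last assertion holds because $\Z[G]$ acts on $\pi_*\Gamma(X,E)$ through the action map $\Lambda\otimes E\to E$.
\end{proof}

\begin{corollary}\label{cor:twisted}
Let $K$ be a space such that $\Sigma^\infty_+\Omega K$ is pure-projective for every base point, and let $E$ be a local system of spectra on $K$. For every shape equivalence of finite towers $f\colon X\to Y$ and every map $\psi\colon Y\to K$, the map
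\[f^*\colon\Gamma(Y,\psi^*E)\to\Gamma(X,f^*\psi^*E)\]
is an equivalence.
\end{corollary}

\begin{proof}
Choose $e$ as in Lemma~\ref{lem:EH}, and let $u=ef$ and $\phi=\psi e^{-1}$. The given map is identified with $u^*$. Apply Theorem~\ref{thm:stable} with $K'=*$, and then Proposition~\ref{prop:criterion}.
\end{proof}

We regard $L^\vt$ as pointed by its unit. A section $c\colon S^0\to E$ of a pointed local system on $X$ is \emph{stably null} if $\Sigma^\infty c$ is null.

\begin{corollary}\label{cor:null}
Under the assumptions of Theorem~\ref{thm:stable}, for every $n$ there exists $j>n$ such that $c_{n,j}$ lifts to a stably null section of $L^\vt$.
\end{corollary}

\begin{proof}
Let $v$ be as in Lemma~\ref{lem:lift}. By Theorem~\ref{thm:stable} and Proposition~\ref{prop:criterion}, $v_j$ and $v_{j-1}$ have the same class in $\pi_0\Gamma(X,\Sigma^\infty_+L^\vt)$ for large $j$. Then $v_jv_{j-1}^{-1}$ has the same class as the unit, so it is stably null, and it lifts $c_{n,j}$.
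\end{proof}

\section{Desuspension}
\label{sec:desusp}

In this section, we show that long smash products of stably null sections are null, under a splitting hypothesis on the fibers. We work in the $\infty$-category $\Fun(X,\Spc_*)$.

\begin{definition}\label{def:split}
A pointed connected space $\Omega$ is \emph{split} if there exist integers $t,C\geq 1$ and a wedge $W$ of finite pointed complexes such that:
\begin{enumerate}
\item $\Sigma^t\Omega$ is a retract of $\Sigma^tW$;
\item for each summand of $W$, there exists $a\geq 1$ such that all its cells other than the base point have dimension between $a$ and $Ca$.
\end{enumerate}
A space $K$ \emph{has split loops} if the identity component of $\Omega K$ is split for every base point.
\end{definition}

If $K$ has split loops, then $\Sigma^\infty_+\Omega K$ is pure-projective, since all components of $\Omega K$ are equivalent.

A section $c\colon S^0\to E$ is \emph{$s$-null} if $c\wedge\id_{S^s}$ is null. Because the complexes $X_n$ are finite, $c$ is stably null if and only if it is $s$-null for some $s$. We say that a pointed local system $Z$ has \emph{$s$-height $\leq k$} if the map
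\[\id_Z\wedge c_1\wedge\dotsb\wedge c_k\colon Z\to Z\wedge E_1\wedge\dotsb\wedge E_k\]
is null for all $s$-null sections $c_i\colon S^0\to E_i$. The next lemma is an unstable form of the ghost lemma (see \cite{Christensen}).

\begin{lemma}\label{lem:height}
\leavevmode
\begin{enumerate}
\item An $s$-fold suspension has $s$-height $\leq 1$.
\item If $Z$ has $s$-height $\leq k$, so does every retract of $Z$ and every smash product $Z\wedge Z'$.
\item Let $Z'\to Z\to Z''$ be a cofiber sequence. If $Z'$ and $Z''$ have $s$-heights $\leq k'$ and $\leq k''$, then $Z$ has $s$-height $\leq k'+k''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (3) needs an argument. Let $c'\colon S^0\to E'$ and $c''\colon S^0\to E''$ be smash products of $k'$ and $k''$ sections that are $s$-null. The map $\id_Z\wedge c'$ is null on $Z'$, so it factors through a map $g\colon Z''\to Z\wedge E'$. Then $\id_Z\wedge c'\wedge c''$ factors through $(g\wedge\id_{E''})\circ(\id_{Z''}\wedge c'')$, which is null.
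\end{proof}

For a subcomplex $i\colon B\subset X_n$, let $P(B)=(i_!*)_+$, a pointed local system on $X_n$. We have $P(\emptyset)=*$ and $P(X_n)=S^0$. A section $S^0\to E$ is null over $B$ if and only if the composite $P(B)\to S^0\to E$ is null. If $B'$ is obtained from $B$ by attaching a $k$-cell containing a point $x$, there is a cofiber sequence
\begin{equation}\label{eqn:cell}
P(B)\to P(B')\to S^k\wedge(x_!*)_+.
\end{equation}

\begin{proposition}\label{prop:desusp}
Let $E$ be a pointed local system on $X_0$ whose fibers are connected and split. If $c_1,c_2,\dots$ are stably null sections of $E$ on $X$, then $c_1\wedge\dotsb\wedge c_N$ is null for some $N$.
\end{proposition}

\begin{proof}
Since $X_0$ has finitely many components, we can choose the same $t$ and $C$ for all fibers. Let $r$ be the number of cells of $X_0$, and choose $\ell$ such that $(3/2)^\ell>C$. We first claim that, for all $s\geq 1$ and $N=2s+2$,
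\begin{equation}\label{eqn:height}
\text{$\Sigma^tE^{\wedge N}$ has $s$-height $\leq r\ell$.}
\end{equation}
By~\eqref{eqn:cell}, the projection formula, and Lemma~\ref{lem:height}, it suffices to show that the constant local system $\Sigma^tE_x^{\wedge N}$ has $s$-height $\leq\ell$ for each $x\in X_0$. If $W$ is as in Definition~\ref{def:split} for $E_x$, then $\Sigma^tE_x^{\wedge N}$ is a retract of $\Sigma^tW^{\wedge N}$, by induction on $N$. Each summand of $W^{\wedge N}$ has cells of dimension between $a$ and $Ca$, for some $a\geq N$. It therefore has a filtration by skeleta with $\ell$ quotients, each of which has cells of dimension between $b$ and $3b/2$, for some integer $b\geq N$. By the Freudenthal theorem, a complex with cells of dimension between $b\geq 2$ and $2b-1$ is the suspension of a complex with cells one dimension lower. As $b\geq 2s+2$, we can apply this $s$ times, so each quotient is an $s$-fold suspension. This proves~\eqref{eqn:height}.

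Next, we show that for every $i$ there exists $i'>i$ such that $c_i\wedge\dotsb\wedge c_{i'}$ is $t$-null. Choose $s$ such that the $r\ell$ sections starting with $c_i$ are $s$-null, and let $c'$ be their smash product. Let $c''$ be the smash product of the following $N=2s+2$ sections. Up to a permutation of the factors, $\Sigma^t(c'\wedge c'')$ is the composite of $\Sigma^tc''\colon S^t\to\Sigma^tE^{\wedge N}$ with $\id\wedge c'$. It is null by~\eqref{eqn:height}.

Finally, let $z=c_1\wedge\dotsb\wedge c_t$, and choose $X_n$ on which $z$ is defined. The fibers of $E^{\wedge t}$ are $(t-1)$-connected, so $z$ is null over the $(t-1)$-skeleton $B$ of $X_n$. Hence $z$ factors through the cofiber $Z$ of $P(B)\to S^0$. By~\eqref{eqn:cell}, $Z$ has $t$-height $\leq k$, where $k$ is the number of cells of $X_n$. By the previous paragraph, we can group the sections following $c_t$ into consecutive blocks whose smash products $z_1,z_2,\dots$ are $t$-null. Then $z\wedge z_1\wedge\dotsb\wedge z_k$ is null.
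\end{proof}

\section{Strong shape equivalences}
\label{sec:main}

\begin{definition}
A space $K$ is \emph{polysplit} if there is a finite sequence of maps $K=K_r\to\dotsb\to K_1\to K_0=*$ all of whose fibers have split loops.
\end{definition}

\begin{theorem}\label{thm:main}
Let $f\colon X\to Y$ be a shape equivalence of compacta, or more generally of finite towers. For every polysplit space $K$, the map
\[f^*\colon\Map(Y,K)\to\Map(X,K)\]
is an equivalence. The same holds for every space obtained from polysplit spaces by finite limits, filtered colimits, and retracts.
\end{theorem}

\begin{proof}
The second assertion follows from the first, since $\Map(X,-)$ and $\Map(Y,-)$ preserve finite limits and filtered colimits. By Lemma~\ref{lem:EH}, we can replace $f$ by a weak identity $u$. Then $u^*$ is the identity on $\pi_0\Map(X,K)$. Fix a base point $\phi$ and loops $\gamma_n$ as in Lemma~\ref{lem:loops}. By Proposition~\ref{prop:criterion}, it suffices to show that $\phi$ is tame. By induction on $r$, we may assume given a map $K\to K'$ whose fibers have split loops and such that $X_0\to K'$ is tame.

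Let $E\subset L^\vt$ be the fiberwise identity component. A stably null section of $L^\vt$ lies in $E$, as one sees by applying $H_0$ to the fibers. It is stably null in $E$, because $E$ is a pointed retract of $L^\vt$.

Fix $n$ and let $j_0=n+1$. By Corollary~\ref{cor:null}, we can choose inductively, for $k\geq 1$, an integer $j_k>j_{k-1}+1$ and a stably null section $\tilde c_k$ of $E$ that lifts $c_{j_{k-1}+1,j_k}$. By~\eqref{eqn:c}, we have
\[c_{n,j_k}=[c_{j_{k-1}+1,j_k},\,g_k*c_{n,j_{k-1}}]\]
for some $g_k\in G$. Conjugation by $g_k$ is a pointed endomorphism of $L$, and the commutator map factors through $L\wedge L$. It follows by induction that $c_{n,j_N}$ is the image of the section
\[c_{n,j_0}\wedge\tilde c_1\wedge\dotsb\wedge\tilde c_N\]
under a map of pointed local systems $L\wedge E^{\wedge N}\to L$. By Proposition~\ref{prop:desusp}, this section is null for large $N$. Hence $c_{n,j_N}=1$.
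\end{proof}

\begin{corollary}\label{cor:strong}
Let $f\colon X\to Y$ be a shape equivalence of compacta. If $X$ or $Y$ is the limit of an inverse sequence of polysplit compact polyhedra, then $f$ is a strong shape equivalence.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:EH}, we can assume that $f$ is a weak identity $u$ of a tower $(X_n)$ of polysplit finite complexes. By Theorem~\ref{thm:main}, $u^*$ is an equivalence on $\Map(X,X)=\lim_n\Map(X,X_n)$. Hence there exists $v$ such that $vu\simeq\id$. Since $uvu\simeq u$, we also have $uv\simeq\id$.
\end{proof}

We now give examples. Whether a connected space has split loops depends only on its universal cover.

\begin{example}
Aspherical spaces have split loops, and so does the classifying space of a compact Lie group. If $V$ is a connected finite complex, then $\Sigma V$ has split loops, by the James splitting $\Sigma\Omega\Sigma V\simeq\bigvee_{n\geq 1}\Sigma V^{\wedge n}$ \cite{James}. In particular, iterated sphere bundles over any of these spaces are polysplit. If $K'$ has split loops and $\Omega K$ is a retract of $\Omega K'$ as a pointed space, then the connected space $K$ has split loops. Thus the property is preserved by every cell attachment $K'\subset K$ that is inert, in the sense that $\Omega K'\to\Omega K$ has a homotopy section.
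\end{example}

\begin{proposition}\label{prop:spherical}
Let $K$ be a simply connected space. Suppose that $H_*(\Omega K;\Z)$ is a free abelian group and is generated as a ring by spherical classes. Then $K$ has split loops.
\end{proposition}

\begin{proof}
A product of spherical classes is carried by a map from a product of spheres, and the suspension of a product of spheres is a wedge of spheres. Hence the Hurewicz map of $\Sigma\Omega K$ is surjective in positive degrees. Lifting a basis, we obtain a homology equivalence from a wedge of spheres of dimension $\geq 2$ to the simply connected space $\Sigma\Omega K$. We can therefore take $t=C=1$.
\end{proof}

\begin{example}\label{ex:twocones}
Let $B$ be a finite wedge of spheres of dimension $\geq 2$, so that $H_*(\Omega B;\Z)$ is a free algebra $\Z\langle x_1,\dots,x_n\rangle$. Let $K$ be obtained from $B$ by attaching finitely many cells of dimension $\geq 3$, and let $r_1,\dots,r_k$ be the Hurewicz images in $H_*(\Omega B;\Z)$ of the adjoints of the attaching maps. Order the words of each degree lexicographically, and suppose that:
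\begin{itemize}
\item the leading word of each $r_i$ has coefficient $\pm1$;
\item no leading word is a subword of another one, and no nonempty proper suffix of a leading word is a prefix of a leading word.
\end{itemize}
By the Adams--Hilton theorem \cite{AH} and the results of Anick \cite[\S\S2--3]{Anick}, for every field $\mathbf F$, the algebra $H_*(\Omega K;\mathbf F)$ is the quotient of $\mathbf F\langle x_1,\dots,x_n\rangle$ by $r_1,\dots,r_k$, and a basis is given by the words that contain no leading word. Its dimensions are thus independent of $\mathbf F$. It follows that $H_*(\Omega K;\Z)$ is free and generated by the $x_i$, so $K$ has split loops by Proposition~\ref{prop:spherical}. The two conditions are unaffected if arbitrary torsion elements of $\pi_*B$ are added to the attaching maps. Corollary~\ref{cor:strong} applies to every inverse limit of such complexes, however quickly their dimensions grow.
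\end{example}

\begin{remark}\label{rem:open}
To answer the question of Dydak and Segal in general, one would need the conclusion of Theorem~\ref{thm:main} for all finite complexes $K$. We use the splitting twice: in Proposition~\ref{prop:key}, to transfer the action of the loops to a finite spectrum, and in~\eqref{eqn:height}. Such a splitting does not always exist, since $\Sigma^\infty\Omega\mathrm{Sp}(2)$ is indecomposable at the prime $2$ \cite{Hopkins}. The group $\mathrm{Sp}(2)$ is nevertheless polysplit, being a sphere bundle over a sphere. We do not know whether every finite complex can be obtained from polysplit spaces by the operations in Theorem~\ref{thm:main}, and we see no reason to expect it.
\end{remark}

\end{document}
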